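\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\usepackage[round,authoryear]{natbib}
\usepackage{sectsty}

\newtheorem{lemma}{{\sc Lemma}}
\newtheorem{prop}{{\sc Proposition}}
\newtheorem{theorem}{{\sc Theorem}}
\newtheorem{defn}{{\sc Definition}}
\newenvironment{proof}{\noindent {\sl Proof\/}:\enspace}
{\hfill $\blacksquare$ \vspace{12pt}}
\sectionfont{\centering\normalfont\scshape}
\subsectionfont{\centering\normalfont}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bp}{\mathbf{p}}

\begin{document}

\title{\textbf{\Large The Optimal Balanced Ranking Mechanism: A Short Proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mishra and Sharma found the ranking rule that gives a single object to the
highest valued agent with the largest probability, subject to dominant strategy
incentive compatibility, budget-balance, and symmetry. We give a short,
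self-contained proof of their theorem, including its uniqueness claim. One
identity for order statistics decides which ranking rules can be implemented,
and one inequality selects the best of them. The proof works for every interval
of values, as their preprint conjectured, and the upper bound does not need
symmetric payments.

\medskip
\noindent \textsc{Keywords.} budget-balance, ranking mechanisms, Groves
mechanisms, order statistics.

\medskip
\noindent \textsc{JEL Codes.} D82, D44, D71.
\end{abstract}

\section{Introduction}

When several people own one indivisible thing, who should end up with it? Think
of partners who are closing a firm and have a single operating licence to hand
on. Money can help them decide, but whatever one partner pays has to go to the
others. If truthful reporting is also to be a dominant strategy, they cannot
always give the licence to the partner who values it most \citep{Green79}.

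\citet{MS16}, henceforth MS, show that they can come very close. MS study
\emph{ranking} rules, under which the agent with the $k$-th highest value wins
with a fixed probability $\pi_k$. Their main theorem finds the largest $\pi_1$
compatible with dominant strategies, budget-balance, and symmetry. The optimal
rule spreads the remaining probability evenly over ranks $2,\ldots,\ell$, for a
suitable even number $\ell$. It is unique unless there are exactly eight
agents. Table \ref{tab:eff} shows how well it does.

\begin{table}[!htb]
\centering
\begin{tabular}{c|c|c}
Agents & $\ell$ & Optimal $\pi_1$ \\ \hline
$9$ & $4$ & $36/39 \approx 92.3\%$ \\
$10$ & $4$ & $57/60 = 95.0\%$ \\
$11$ & $4$ & $85/88 \approx 96.6\%$ \\
$12$ & $6$ & $253/258 \approx 98.1\%$ \\
$13$ & $6$ & $463/468 \approx 98.9\%$ \\
$14$ & $6$ & $793/798 \approx 99.4\%$
\end{tabular}
\caption{The optimal ranking rule}
\label{tab:eff}
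\end{table}

The answer is simple, but the proof in MS is long. It first characterizes all
implementable symmetric allocation rules, by an induction over the set of
agents with value zero. It then specializes to ranking rules, using a
continuity lemma to handle ties. Finally, it builds a dual solution for a
family of perturbed linear programs and obtains uniqueness from a theorem of
\citet{Mang79}. This leads to our question:
\begin{quote}
\textsl{Is there a direct reason why this rule is the best ranking rule?}
\end{quote}

We give one in two parts. First, a ranking rule is the \emph{efficient} rule
for assigning $n$ prizes of sizes $\pi_1,\ldots,\pi_n$. Its payments are
therefore Groves payments, and they can be balanced exactly when welfare is a
sum of terms that each ignore one agent. Up to such terms, the $k$-th highest
value is a multiple of the highest value, and the highest value is not a sum of
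such terms. So balance amounts to the vanishing of one coefficient. Second,
when this condition is written in terms of the gaps $\pi_k-\pi_{k+1}$, it says
that $\pi_1/(\pi_2+\cdots+\pi_n)$ is a weighted average of $n-1$ explicit
numbers. The best rule puts all the weight on the largest of them. Optimality
and uniqueness are read off together.

The argument needs no separate treatment of ties, no special role for the value
zero, and no linear programming. The classical facts about mechanisms that it
uses are proved here.

Section \ref{sec:mod} sets up the model and Section \ref{sec:rank} states the
results. Section \ref{sec:impl} presents the two lemmas behind them. Section
\ref{sec:lit} traces the sources of the ideas, and Section \ref{sec:conc}
concludes. The Appendix holds all the proofs, with the lemmas first.

\section{The Model}
\label{sec:mod}

One object is to be allocated among the agents $N=\{1,\ldots,n\}$, where
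$n\ge 3$. Each agent $i$ has a private value $v_i\in V$, where
$V\subseteq[0,\infty)$ is any interval with more than one point. MS take
$V=[0,\beta]$.

An \textbf{allocation rule} $f$ assigns winning probabilities $f_i(\bv)\ge 0$,
with sum at most one, to each profile $\bv\in V^n$. A \textbf{mechanism}
$(f,\bp)$ also specifies payments $p_i(\bv)\in\mathbb{R}$. The utility of a
truthful agent $i$ is $U_i(\bv):=v_if_i(\bv)-p_i(\bv)$. The mechanism is
\begin{itemize}
\item \textbf{dominant strategy incentive compatible (DSIC)} if
$U_i(\bv)\ge v_if_i(x,v_{-i})-p_i(x,v_{-i})$ for all $i$, $\bv$, and $x\in V$;
\item \textbf{budget-balanced (BB)} if $\sum_i p_i(\bv)=0$ for all $\bv$;
\item \textbf{symmetric} if $v_i=v_j$ implies $f_i(\bv)=f_j(\bv)$ and
$p_i(\bv)=p_j(\bv)$.
\end{itemize}
Following MS, a mechanism with all three properties is \textbf{satisfactory},
and its allocation rule is \textbf{satisfactorily implementable}.

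\medskip
\noindent\textbf{Notation.} The $k$-th largest entry of a vector $y$, counting
repetitions, is $y_{(k)}$. We write $C(m,k)$ for the binomial coefficient,
which is zero when $k>m$.

\section{Ranking Mechanisms}
\label{sec:rank}

\begin{defn}
Let $\pi_1\ge\cdots\ge\pi_n\ge 0$ and $\sum_k\pi_k\le 1$. The \textbf{ranking
rule} $\pi$ lists the agents in decreasing order of value, breaking ties
uniformly at random, and gives the object to the $k$-th agent on the list with
probability $\pi_k$.
\end{defn}

Tied agents thus share the probabilities of their positions equally, as in MS.
At every profile, with or without ties, the welfare generated by the rule is
\[
W(\bv):=\sum_{i\in N}v_if_i(\bv)=\sum_{k=1}^n\pi_kv_{(k)}.
\]
Implementability comes down to one equation, which is Proposition 1 of MS.

\begin{prop}
\label{prop:rank}
The ranking rule $\pi$ is satisfactorily implementable if and only if
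\begin{equation}
\label{eq:bal}
\pi_1=\sum_{j=2}^n(-1)^jC(n-1,j-1)\,\pi_j .
\end{equation}
If (\ref{eq:bal}) fails, then no payments, symmetric or not, make it DSIC and
BB.
\end{prop}

\begin{defn}
A ranking rule is \textbf{r-optimal} if it is satisfactorily implementable and
has the largest $\pi_1$ among all such ranking rules.
\end{defn}

When $V=[0,\beta]$, the number $\pi_1$ is the smallest value of
$W(\bv)/v_{(1)}$ over non-zero profiles. An r-optimal rule then has the best
worst-case efficiency in its class.

\subsection{The Main Result}

Call a ranking rule \textbf{two-step} if its probabilities sum to one, its
positive probabilities after the first are all equal, and $\pi_1>\pi_2>0$. The
following is Theorem 1 of MS, now for any interval $V$.

\begin{theorem}
\label{theo:main}
Let $\ell$ minimize $\frac{k-1}{C(n-2,k-1)+k}$ over the even numbers $k$ with
$2\le k\le n-1$. Then the two-step rule given by
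\[
\pi^*_1=1-\frac{\ell-1}{C(n-2,\ell-1)+\ell},\qquad
\pi^*_2=\cdots=\pi^*_\ell=\frac{1}{C(n-2,\ell-1)+\ell},
\]
and $\pi^*_k=0$ for $k>\ell$, is r-optimal. If $n\ne 8$, it is the only
r-optimal rule.
\end{theorem}

\noindent\textbf{Remark 1.} In their Remark 2, MS conjecture that the rule
stays r-optimal when $V=[L,H]$ with $L>0$. Theorem \ref{theo:main} confirms
this. By the last sentence of Proposition \ref{prop:rank}, the theorem also
remains true if asymmetric payments are allowed.

\subsection{Computations}

The uniqueness claim depends on knowing when there is only one choice of
$\ell$.

\begin{prop}
\label{prop:ell}
If $n\ne 8$, the only minimizer in Theorem \ref{theo:main} is
$\ell=\max\{2,\,2\lfloor n/4\rfloor\}$. If $n=8$, the minimizers are $2$ and
$4$.
\end{prop}

For $n\ge 9$, MS choose $\ell$ by maximizing $C(n-2,\ell-1)$ alone, and this
does not always give the minimizer. At $n=11$ it gives $\ell=6$ and
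$\pi_1=127/132\approx 96.2\%$, the figure in their Table 1, whereas $\ell=4$
gives $85/88\approx 96.6\%$. The statement of their theorem is not affected.

\subsection{Participation Constraints}

MS also show that the optimal mechanism is \textbf{ex-post individually
rational}, meaning that $U_i(\bv)\ge 0$ for all $i$ and $\bv$. Theorem
\ref{theo:main} does not depend on this, but the same identity proves it
quickly. For $y\in V^{n-1}$, define the rebate
\[
r(y):=(\pi^*_1-\pi^*_2)\sum_{k=2}^{\ell}(-1)^k\frac{y_{(k)}}{C(n-2,k-1)}.
\]

\begin{theorem}
\label{theo:ir}
Exactly one satisfactory mechanism has the allocation rule $\pi^*$. Its
utilities are
\begin{equation}
\label{eq:util}
U_i(\bv)=W(\bv)-\sum_{k=1}^{n-1}\pi^*_k\,(v_{-i})_{(k)}+r(v_{-i}),
\end{equation}
and it is ex-post individually rational.
\end{theorem}

\section{Satisfactory Implementability}
\label{sec:impl}

Fix a ranking rule $\pi$, with winning probabilities $f$ and welfare $W$.
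Proposition \ref{prop:rank} rests on two lemmas. The first is the familiar
description of Groves mechanisms.

\begin{lemma}
\label{lem:groves}
The mechanism $(f,\bp)$ is DSIC if and only if there are functions
$h_i:V^{n-1}\to\mathbb{R}$ such that $U_i(\bv)=W(\bv)-h_i(v_{-i})$ for all $i$
and $\bv$.
\end{lemma}

Since $\sum_iU_i=W-\sum_ip_i$, such a mechanism is BB exactly when
\begin{equation}
\label{eq:sep}
(n-1)\,W(\bv)=\sum_{i\in N}h_i(v_{-i})\qquad\text{for all }\bv .
\end{equation}
The second lemma isolates the only obstacle to writing $W$ in this way. Let
\[
B:=\sum_{k=1}^n(-1)^{k-1}C(n-1,k-1)\,\pi_k,
\]
so that (\ref{eq:bal}) says $B=0$.

\begin{lemma}
\label{lem:reduce}
There is a linear combination $g(y)$ of $y_{(1)},\ldots,y_{(n-1)}$ such that
\[
W(\bv)=B\,v_{(1)}+\sum_{i\in N}g(v_{-i})\qquad\text{for all }\bv .
\]
\end{lemma}

The case of three agents shows the idea. Summing $\max v_{-i}$ over the agents
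gives $2v_{(1)}+v_{(2)}$, and summing $\min v_{-i}$ gives $v_{(2)}+2v_{(3)}$.
Up to these two sums, we may replace $v_{(2)}$ by $-2v_{(1)}$ and $v_{(3)}$ by
$v_{(1)}$. What is left of $W$ is $(\pi_1-2\pi_2+\pi_3)v_{(1)}$.

\section{Relation to the Literature}
\label{sec:lit}

\noindent\textsc{Ranking mechanisms.} The model, Proposition \ref{prop:rank},
and Theorems \ref{theo:main} and \ref{theo:ir} are due to MS, apart from the
extensions in Remark 1. Our rebate is their payment formula in a more compact
form, and our argument for uniqueness of payments follows their induction. The
journal version of their paper is \citet{LMS17}, and \citet{Long20} studies
ranking mechanisms for several identical objects. Our comparisons and statement
numbers refer to the 2016 preprint. We have not checked them against the text
of these two later papers, and we claim no priority over them for Remark 1 or
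Proposition \ref{prop:ell}.

\medskip
\noindent\textsc{Balanced Groves mechanisms.} Lemma \ref{lem:groves} is a
special case of results of \citet{Groves73}, \citet{Green77}, and
\citet{Holmstrom79}. It also follows from the payoff equivalence of
\citet{Myerson81}. The criterion (\ref{eq:sep}) goes back to
\citet{Holmstrom77}; see also \citet{Laffont80}. Testing it by an alternating
sum over the corners of a cube is the method of \citet{Walker80}. MS apply a
sum of this kind to the revenue of a general allocation rule. Because ranking
rules are themselves efficient for a suitable problem, the classical criterion
is enough here, and we need the test only for the function $v_{(1)}$.

\medskip
\noindent\textsc{Redistribution mechanisms.} Rebates that are linear in the
order statistics of the other bids appear in \citet{Cavallo06}, \citet{Guo09},
and \citet{Moulin09}. The counting identity (\ref{eq:id}) below is a standard
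tool of that literature. \citet{Guo14} combine redistribution with inefficient
allocation. We use the identity to obtain both directions of Proposition
\ref{prop:rank} from the single decomposition in Lemma \ref{lem:reduce}.

\section{Conclusion}
\label{sec:conc}

The optimal ranking rule has two steps because budget-balance imposes just one
linear constraint on the gaps between successive probabilities. Below the top
rank, it is then best to use only the gap that supports the most probability
for the top agent per unit given to the others. Our argument relies on welfare
being linear in the order statistics. It does not reprove the general
characterization in MS, and it leaves open how much rules outside the ranking
class can gain.

\section*{Appendix: Omitted Proofs}

\subsection*{Proof of Lemma \ref{lem:groves}}

\begin{proof}
Fix $i$ and $v_{-i}$, and view $f_i$, $U_i$, and $W$ as functions of $i$'s value
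alone. The DSIC constraints say that $F=U_i$ satisfies
\begin{equation}
\label{eq:sub}
F(y)\ge F(x)+(y-x)f_i(x)\qquad\text{for all }x,y\in V.
\end{equation}
The function $F=W$ also satisfies (\ref{eq:sub}). Indeed, the right side is
then the welfare at value $y$ from the allocation chosen at $x$. That
allocation is an average of permutations of $\pi$, and no permutation yields
more welfare than matching larger probabilities with larger values. Hence DSIC
holds if $h:=W-U_i$ is constant for every $i$ and $v_{-i}$.

Conversely, assume DSIC and let $x<y$. By (\ref{eq:sub}), both $U_i(y)-U_i(x)$
and $W(y)-W(x)$ lie between $(y-x)f_i(x)$ and $(y-x)f_i(y)$. So
\[
|h(y)-h(x)|\le (y-x)\big(f_i(y)-f_i(x)\big).
\]
Cut $[x,y]$ into $m$ equal pieces, apply this bound to each piece, and add. We
get $|h(y)-h(x)|\le (y-x)/m$ for every $m$, so $h$ is constant.
\end{proof}

\subsection*{Proof of Lemma \ref{lem:reduce}}

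\begin{proof}
List the agents in decreasing order of value, and let $1\le k\le n-1$. If one
of the first $k$ agents is removed, the $k$-th highest remaining value is
$v_{(k+1)}$. If any other agent is removed, it is $v_{(k)}$. Therefore
\begin{equation}
\label{eq:id}
\sum_{i\in N}(v_{-i})_{(k)}=(n-k)\,v_{(k)}+k\,v_{(k+1)} .
\end{equation}
Write $\equiv$ for equality of functions of $\bv$ up to a linear combination of
these $n-1$ sums. Then $v_{(k+1)}\equiv-\frac{n-k}{k}\,v_{(k)}$. Iterating,
\[
v_{(k)}\equiv(-1)^{k-1}C(n-1,k-1)\,v_{(1)}\qquad\text{for }1\le k\le n .
\]
Multiplying by $\pi_k$ and adding gives $W\equiv B\,v_{(1)}$, which is the
claim.
\end{proof}

\subsection*{Proof of Proposition \ref{prop:rank}}

\begin{proof}
Suppose $B=0$. Then $h_i:=(n-1)g$ satisfies (\ref{eq:sep}) by Lemma
\ref{lem:reduce}, so the payments defined by $U_i=W-h_i$ are DSIC and BB. If
$v_i=v_j$, then $f_i(\bv)=f_j(\bv)$, and $v_{-i}$ and $v_{-j}$ have the same
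order statistics. So the mechanism is symmetric.

Suppose $B\ne 0$ and some payments are DSIC and BB. By (\ref{eq:sep}) and Lemma
\ref{lem:reduce},
\[
v_{(1)}=\sum_{i\in N}g_i(v_{-i}),\qquad\text{where }
g_i:=\frac1B\Big(\frac{h_i}{n-1}-g\Big).
\]
Pick $a<b$ in $V$. Sum this equation over $\bv\in\{a,b\}^n$, with sign $+$ if
the number of $b$'s is even and sign $-$ otherwise. A function that ignores one
coordinate has signed sum zero, so the right side gives $0$. The left side
equals the constant $b$ except at $(a,\ldots,a)$, so it gives $a-b\ne0$. This
is a contradiction.
\end{proof}

\subsection*{Proof of Theorem \ref{theo:main}}

\begin{proof}
\textsc{Step 1 - Gaps.} Given a ranking rule $\pi$, set $\pi_{n+1}:=0$ and
define, for $2\le k\le n$,
\[
w_k:=(k-1)(\pi_k-\pi_{k+1})\ge 0,\qquad
\rho_k:=\frac{1+(-1)^kC(n-2,k-1)}{k-1}.
\]
Then $\pi_j=\sum_{k\ge j}w_k/(k-1)$ for $j\ge2$, and so
$\pi_2+\cdots+\pi_n=\sum_kw_k$. By Pascal's rule, the sum
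$\sum_{j=2}^k(-1)^jC(n-1,j-1)$ telescopes to $(k-1)\rho_k$. Substituting for
each $\pi_j$ therefore turns the implementability condition (\ref{eq:bal}) into
\begin{equation}
\label{eq:gap}
\pi_1=\sum_{k=2}^n\rho_kw_k .
\end{equation}

We have $\rho_2=n-1>1$, while $\rho_k\le1$ if $k$ is odd or $k=n$. For even
$k\le n-1$, the quantity minimized in the theorem is $1/(1+\rho_k)$. Hence the
possible choices of $\ell$ are exactly the maximizers of $\rho_k$ over
$2\le k\le n$.

\medskip
\noindent\textsc{Step 2 - Optimality.} Every satisfactorily implementable
ranking rule satisfies
\begin{equation}
\label{eq:key}
\pi_1=\sum_k\rho_kw_k\ \le\ \rho_\ell\sum_kw_k\ \le\ \rho_\ell\,(1-\pi_1),
\end{equation}
and so $\pi_1\le\rho_\ell/(1+\rho_\ell)=\pi^*_1$. The vector $\pi^*$ is a
two-step rule, since its entries sum to one and
$\pi^*_1=(C(n-2,\ell-1)+1)\pi^*_2>\pi^*_2$. It has $w_\ell=1/(1+\rho_\ell)$ and
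all other $w_k$ equal to zero, so it satisfies (\ref{eq:gap}). Thus it is
r-optimal.

\medskip
\noindent\textsc{Step 3 - Uniqueness.} An r-optimal rule makes both
inequalities in (\ref{eq:key}) tight. If $n\ne8$, then $\ell$ is the only
maximizer of $\rho_k$, by Proposition \ref{prop:ell}, which is proved next. The
first equality then forces $w_k=0$ for $k\ne\ell$, and the second forces
$w_\ell=1-\pi^*_1$. So $\pi=\pi^*$.
\end{proof}

\subsection*{Proof of Proposition \ref{prop:ell}}

\begin{proof}
We maximize $\rho_k=(1+C(n-2,k-1))/(k-1)$ over even $k$ with $2\le k\le n-1$.
If $k$ and $k+2$ are both in this range, then
\[
(k^2-1)(\rho_{k+2}-\rho_k)=C(n-2,k-1)\,Q-2,
\]
where
\[
Q:=\frac{(k-1)(n-k-1)(n-k-2)}{k(k+1)}-(k+1).
\]
For fixed $k$, the number $Q$ increases with $n$ in this range.

\medskip
\noindent\textsc{Case 1.} If $n\le 2k+3$, then $Q\le-2/k<0$, so
$\rho_{k+2}<\rho_k$.

\medskip
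\noindent\textsc{Case 2.} If $n\ge 2k+4$, then $n\ge 8$, $C(n-2,k-1)\ge n-2$,
and
\[
Q\ge\frac{2k^2-6}{k(k+1)}=\frac13+\frac{(k-2)(5k+9)}{3k(k+1)}\ge\frac13 .
\]
So $\rho_{k+2}>\rho_k$ when $n>8$. When $n=8$, we have $k=2$ and
$\rho_2=\rho_4=7$.

\medskip
Apart from this one tie, moving from $k$ to $k+2$ strictly raises $\rho_k$ if
$k+2\le n/2$ and strictly lowers it otherwise. The proposition follows.
\end{proof}

This completes the proof of the main theorem.

\subsection*{Proof of Theorem \ref{theo:ir}}

\begin{proof}
\textsc{Step 1 - The mechanism is satisfactory.} The utilities (\ref{eq:util})
are symmetric and have the form in Lemma \ref{lem:groves}. It remains to check
(\ref{eq:sep}). By (\ref{eq:id}),
\[
\sum_{i\in N}\sum_{k=1}^{n-1}\pi^*_k\,(v_{-i})_{(k)}-(n-1)W(\bv)
=(\pi^*_1-\pi^*_2)\,v_{(2)}+\ell\,\pi^*_2\,v_{(\ell+1)} .
\]
We must show that the rebates add up to this amount. Put
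$x_k:=(n-1)v_{(k)}/C(n-1,k-1)$. The right side of (\ref{eq:id}), divided by
$C(n-2,k-1)$, is $x_k+x_{k+1}$. Since $\ell$ is even, the rebates telescope to
\[
\sum_{i\in N}r(v_{-i})=(\pi^*_1-\pi^*_2)(x_2+x_{\ell+1})
=(\pi^*_1-\pi^*_2)\Big(v_{(2)}+\frac{\ell\,v_{(\ell+1)}}{C(n-2,\ell-1)}\Big).
\]
This is the required amount, because $\pi^*_1-\pi^*_2=C(n-2,\ell-1)\,\pi^*_2$.

\medskip
\noindent\textsc{Step 2 - Individual rationality.} Values are non-negative and
$v_{(k)}\ge(v_{-i})_{(k)}$, so $U_i(\bv)\ge r(v_{-i})$. Proposition
\ref{prop:ell} gives $2\ell\le n+1$, so $C(n-2,k-1)$ is non-decreasing for
$2\le k\le\ell$. Hence $r(y)$ is an alternating sum that starts with a plus
sign and whose terms do not increase in size. It is therefore non-negative.

\medskip
\noindent\textsc{Step 3 - Uniqueness.} Let $q$ be the difference of two
satisfactory payment rules for $\pi^*$. By Lemma \ref{lem:groves}, $q_i$ does
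not depend on $v_i$. Fix $a\in V$. We show $q(\bv)=0$ by induction on the
number of agents whose value is not $a$. If $v_j\ne a$, then
$q_j(\bv)=q_j(a,v_{-j})=0$ by the induction hypothesis. The remaining agents
all have value $a$. Their $q_i(\bv)$ are equal by symmetry and sum to zero by
BB, so they vanish too.
\end{proof}

\end{document}
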